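\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{A short construction of commutators close to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao proved that every infinite dimensional Hilbert space carries bounded
operators $D,X$ with $\|[D,X]-1\|\leq\eps$ and
$\|D\|\|X\|=O(\log^5\frac1\eps)$. We give a short and elementary proof, built
from diagonal operators and weighted cyclic shifts. It yields the stronger
bound $\|D\|\|X\|=O(\log\frac1\eps)$, which matches a lower bound of Popa up to
a constant factor.
\end{abstract}

\maketitle

\section*{Introduction}

Write $B(H)$ for the algebra of bounded operators on a real or complex Hilbert
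space $H\neq\{0\}$, with the operator norm, and $1$ for its identity. Wintner
\cite{wintner} and Wielandt \cite{wielandt} showed that no commutator
$[D,X]\coloneqq DX-XD$ of elements of $B(H)$ is equal to $1$. A commutator can
be close to $1$ only if its factors are large, by the following theorem of Popa
\cite{popa} (see also \cite[Theorem 0.1]{tao}).

\begin{theorem}[Popa]\label{popa-thm}
If $\eps>0$ and $D,X\in B(H)$ satisfy $\|[D,X]-1\|\leq\eps$, then
$\|D\|\|X\|\geq\frac12\log\frac1\eps$.
\end{theorem}

Popa asked how far this estimate is from the truth \cite[Remark 2.9]{popa}. In
finite dimensions the trace rules out any example with $\eps<1$. In infinite
dimensions, the work of Brown and Pearcy \cite{bp} leads to examples with
$\|D\|\|X\|=O(\eps^{-2})$; see \cite{popa} and \cite[Proposition 0.2]{tao}.
(All constants implied by the $O(\cdot)$ notation are absolute.) Tao
\cite[Theorem 0.3]{tao} reduced this to $O(\log^5\frac1\eps)$, and predicted
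that Theorem \ref{popa-thm} gives the correct order of growth. Krishna and
Johnson \cite{kj} carried his proof over to unital $C^*$-algebras containing a
unital copy of the Cuntz algebra $\mathcal O_2$. We also recall an announcement
by B.~Bilich, which we have not been able to consult, of a refinement of Tao's
construction with exponent $4$.

The purpose of this note is to give a simpler proof of Tao's theorem. The proof
also confirms his prediction.

\begin{theorem}\label{main}
On any infinite dimensional real or complex Hilbert space $H$, and for any
$0<\eps\leq\frac12$, one can find $D,X\in B(H)$ satisfying
$$ \|[D,X]-1\|\leq\eps \qquad\text{and}\qquad
   \|D\|\|X\|=O\left(\log\frac1\eps\right). $$
\end{theorem}

The argument in \cite{tao} reduces the problem to a nonlinear system of operator
equations, finds a right inverse for the linear part by a Neumann series in a
weighted norm, and then applies the contraction mapping theorem. In our
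approach there are no equations to solve. We start from the identity
$$ [D,TD^{-1}]=DTD^{-1}-T, $$
which says that it is enough to conjugate some operator $T$ approximately to
$T+1$. Taking $D$ to be a cyclic block shift lets us do this in stages. It then
suffices to pass from an operator $A$ to $A+1$ in $O(n)$ moves, through
operators of norm $O(1)$, where each move is either a well-conditioned
similarity or a perturbation of size $O(2^{-n})$. Here $n$ will be of order
$\log\frac1\eps$.

We use a diagonal operator $N$ whose spectrum is the unit disc. Thanks to its
rotational symmetry, $N$ can be turned into $2N$, or back, in $O(n)$ moves. Now
consider two discs centred at $0$ and at $1$, one of radius $1$ and the other of
radius $2$. Whichever is the larger contains the other. So by inflating the
disc at $1$ and deflating the disc at $0$, we translate their union by $1$.
This takes $2N$ to $2N+1$.

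\begin{remark}
Several ingredients have earlier sources. Making a corner entry exponentially
small by conjugating with a geometric diagonal matrix is a device taken from
\cite{tao}. Lemma \ref{double} rests on the textbook example of spectral
instability, a Jordan block with a perturbed corner \cite{te}. It is related in
spirit to the approximation of normal operators by nilpotents, studied by
Herrero \cite{herrero} (see also \cite{hadwin}). Block weighted shifts with
telescoping commutators, as in Lemma \ref{comm}, are a standard tool; see for
instance \cite{pt,anderson}. The proof below does not depend on any result from
these works.
\end{remark}

\section{Proof of theorem}

Until the last paragraph of this section, all Hilbert spaces are complex and
separable. We write $\cong$ for unitary equivalence. Fix an integer $n\geq2$,
and put $\eta\coloneqq4\cdot2^{-n}$.

A \emph{move} replaces an operator $A\in B(K)$ by either
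\begin{itemize}
\item[(i)] $SAS^{-1}\in B(K')$, where $S\colon K\to K'$ is invertible and
$\|S\|,\|S^{-1}\|\leq2$; or
\item[(ii)] an operator $A'\in B(K)$ with $\|A'-A\|\leq\eta$.
\end{itemize}
A \emph{chain} of length $m$ is a sequence of operators $A_0,\dots,A_m$, each
obtained from its predecessor by a move. It is \emph{bounded by $M$} if
$\|A_k\|\leq M$ for all $k$. A unitary equivalence is a single move. A chain
remains a chain if we reverse it, add $1$ to every term, or take the direct sum
of every term with a fixed operator.

\begin{lemma}[From chains to commutators]\label{comm}
Suppose that there is a chain of length $m\geq1$, bounded by $M$, from an
operator $A$ to $A+1$. Then there are operators $D,X$, on a Hilbert space
containing that of $A$, with
$$ \|[D,X]-1\|\leq m\eta \qquad\text{and}\qquad \|D\|\|X\|\leq4m(M+1). $$
\end{lemma}

\begin{proof}
Let the chain be $A_k\in B(K_k)$, $0\leq k\leq m$, so that $K_m=K_0$ and
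$A_m=A_0+1$. For $1\leq k\leq m$ there is an invertible
$S_k\colon K_{k-1}\to K_k$ with
$$ \|S_k\|,\|S_k^{-1}\|\leq2, \qquad \|S_kA_{k-1}S_k^{-1}-A_k\|\leq\eta; $$
for a move of type (ii), take $S_k=1$. Put $T_k\coloneqq mA_k-k\cdot1$, and
note that $T_m=T_0$. On $K_1\oplus\dots\oplus K_m$ define
\begin{gather*}
D(\xi_1,\dots,\xi_m)\coloneqq(S_1\xi_m,S_2\xi_1,\dots,S_m\xi_{m-1}),\\
T\coloneqq T_1\oplus\dots\oplus T_m,\qquad X\coloneqq TD^{-1}.
\end{gather*}
We have $\|D\|,\|D^{-1}\|\leq2$ and $\|T\|\leq m(M+1)$, which gives the second
estimate. The commutator $[D,X]=DTD^{-1}-T$ is block diagonal, and its $k$-th
block is
$$ S_kT_{k-1}S_k^{-1}-T_k=1+m\bigl(S_kA_{k-1}S_k^{-1}-A_k\bigr), $$
where for $k=1$ we have used $T_m=T_0$. This gives the first estimate.
\end{proof}

Let $N$ be a diagonal operator on $\ell^2$ whose diagonal entries are the
algebraic numbers in the closed unit disc, each repeated infinitely often. If
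$a\neq0$ and $b$ are algebraic, then the diagonal entries of $aN+b$ are the
algebraic numbers in the disc $\{|z-b|\leq|a|\}$, again each repeated infinitely
often. Two diagonal operators that have the same entries with the same
multiplicities are unitarily equivalent, by matching basis vectors. Hence
\begin{equation}\label{rotate}
\omega_1N\oplus\dots\oplus\omega_nN\cong N
\end{equation}
for any roots of unity $\omega_1,\dots,\omega_n$. In the same way, the
inclusions $\{|z-1|\leq1\}\subset\{|z|\leq2\}$ and
$\{|z|\leq1\}\subset\{|z-1|\leq2\}$ give
\begin{equation}\label{absorb}
2N\oplus(N+1)\cong2N,\qquad N\oplus(2N+1)\cong2N+1.
\end{equation}

\begin{lemma}[Doubling the disc]\label{double}
There is a chain of length $3n+3$, bounded by $4$, from $N$ to $2N$.
\end{lemma}

\begin{proof}
For $0\leq t\leq1$, let $W(t)$ be the weighted cyclic shift on $\C^n$ given by
$$ W(t)e_j=e_{j+1}\quad(1\leq j<n),\qquad W(t)e_n=te_1, $$
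and put $V(t)\coloneqq W(t)\otimes N$. Since $\|N\|=1$, we have
$\|V(t)\|\leq1$ and $\|V(s)-V(t)\|\leq|s-t|$. The matrix $W(1)$ is unitary and
its eigenvalues are roots of unity, so $V(1)\cong N$ by \eqref{rotate}.

Let $S\coloneqq\mathrm{diag}(2^{1/n},2^{2/n},\dots,2^{n/n})\otimes1$, so that
$\|S\|,\|S^{-1}\|\leq2$. Conjugation by $S$ multiplies the subdiagonal blocks
of $V(t)$ by $2^{1/n}$ and the corner block by $2^{1/n-1}$. Thus
$$ S^kV(1)S^{-k}=2^{k/n}V(2^{-k})\qquad(k\geq0). $$
It follows that $2n$ conjugations by $S$ take $V(1)$ to $4V(2^{-2n})$, and that
$n$ conjugations by $S$ take $2V(1)$ to $4V(2^{-n})$, in both cases through
operators of norm at most $4$. These two endpoints differ by at most
$4\cdot2^{-n}=\eta$ in norm. The required chain is therefore
\[
N\cong V(1)\xrightarrow{\,2n\text{ moves}\,}4V(2^{-2n})
\xrightarrow{\,1\text{ move}\,}4V(2^{-n})
\xrightarrow{\,n\text{ moves}\,}2V(1)\cong2N. \qedhere
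\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the chain
$$ 2N\;\cong\;2N\oplus(N+1)\;\longrightarrow\;2N\oplus(2N+1)
   \;\longrightarrow\;N\oplus(2N+1)\;\cong\;2N+1. $$
The two equivalences are \eqref{absorb}. The first arrow is the chain of Lemma
\ref{double}, translated by $1$ and run in the second summand. The second arrow
is the chain of Lemma \ref{double} run backwards in the first summand. The whole
chain has length $6n+8$ and is bounded by $5$. Lemma \ref{comm} now supplies
operators $D,X$ on a separable infinite dimensional complex Hilbert space $K$
with
\begin{equation}\label{final}
\|[D,X]-1\|\leq4(6n+8)2^{-n},\qquad \|D\|\|X\|\leq24(6n+8).
\end{equation}
Take $n\coloneqq20+\lceil2\log_2\frac1\eps\rceil$. Since $4(6n+8)\leq2^{n/2}$
for $n\geq20$, the first bound is at most $2^{-n/2}\leq\eps$. Since
$\eps\leq\frac12$, the second is $O(\log\frac1\eps)$.

Finally, an infinite dimensional complex Hilbert space $H$ is isometric to an
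orthogonal direct sum of copies of $K$. The same holds for a real $H$, if $K$ is
viewed as a real Hilbert space with inner product
$\operatorname{Re}\langle\cdot,\cdot\rangle$. Letting $D$ and $X$ act on each
copy preserves both estimates.
\end{proof}

\section{Open questions}

Let $c(\eps)$ be the infimum of $\|D\|\|X\|$ over all $D,X\in B(\ell^2)$ with
$\|[D,X]-1\|\leq\eps$. As $\eps\to0$, one may take
$n=(1+o(1))\log_2\frac1\eps$ in \eqref{final}. Together with Theorem
\ref{popa-thm}, this gives
$$ \frac12\leq\frac{c(\eps)}{\log(1/\eps)}\leq\frac{144}{\log2}+o(1). $$
Our constants were chosen for convenience. Does this ratio converge, and if so,
to what?

One can also ask, as in \cite[Remark 2.9]{popa} and \cite[Section 2]{tao}, how
large $\|D\|\|X\|$ must be in order to write a \emph{prescribed} contraction
exactly as $[D,X]$, in terms of its distance $\delta$ from the scalar-plus-compact
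operators. Theorem \ref{main} makes it natural to ask whether
$O(\log\frac1\delta)$ always suffices for $0<\delta\leq\frac12$. Our argument
does not settle this, since it controls the size of the error $[D,X]-1$ but does
not allow that error to be specified in advance.

\end{document}
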